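\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}

\title{Kazhdan-Lusztig cells and blob diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E10}

\begin{abstract}
We give a short proof of Ryom-Hansen's theorem that the left cell modules of type $B$
attached to one-line bipartitions are the standard modules for the blob algebra. The proof
covers the whole $r=0$ case. It shows by induction on the length that each
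Kazhdan-Lusztig basis element is sent to a blob diagram or to zero.
\end{abstract}

\maketitle

\section{Introduction}
This article gives an elementary proof of the main theorem of Ryom-Hansen's paper [RH2],
which compares two families of modules for the Hecke algebra $\HH_n$ of type $B$. The first
consists of the left cell modules of Kazhdan-Lusztig theory. The second comes from the blob
algebra $b_n$ of Martin and Saleur [MS], a diagram algebra which is a quotient of $\HH_n$. It
consists of the standard modules $\Delta_n(\lambda)$, inflated to $\HH_n$.

\medskip
The cell modules depend on two positive weights $a$ and $b$ in a totally ordered Abelian
group, see [Lu1, Lu2]. Bonnaf\'e, Geck, Iancu and Lam conjectured in [BGIL] that for
$ra<b<(r+1)a$ the cells are described by domino insertion. Through this algorithm every
element $w$ of the Weyl group $W_n$ acquires a shape, and hence a bipartition. Theorem 4.3 of
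[RH2] concerns the weights $a=2$, $b=1$, so that $r=0$, and certain specializations at roots of
unity. It says that if the bipartition of $w$ is $((k_1),(k_2))$, then the left cell module of $w$
is $\Delta_n(k_1-k_2)$.

\medskip
The proof in [RH2] has three stages. The elements with two-line shape are first
determined by a case analysis of the plactic relations of Ta\c{s}k{\i}n [T]. The kernel of
$\HH_n\to b_n$ is then found from the known order on the cells for $a=2$, $b=1$. Finally,
Lusztig's comparison of $W_n$ with $S_{2n}$ in [Lu1] is combined with the type $A$ results of Fan and
Green [FG] and with the globalization and localization functors.

\medskip
We argue with the basis instead of the modules. Our claim is that for $0<b<a$ the image of a
Kazhdan-Lusztig element $C_w$ is zero or a single blob diagram, whose type can be read off from the
shape of $w$. This is proved by shortening $w$ with ordinary Knuth moves and following the image
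of $C_w$ along the way. The theorem is then a matter of inspecting diagrams. From
Kazhdan-Lusztig theory we use only the construction of the basis and the formula for $C_wC_s$.
The other inputs are the diagram basis of the blob algebra and the basic properties of the
Robinson-Schensted and domino correspondences. No description of the cells, in type $A$ or
$B$, is assumed, and neither is any result of [RH2]. The argument applies to all $0<b<a$ and all
specializations, which gives the extension suggested in Remark 4.4 of [RH2].

\medskip
The method has clear precedents for equal parameters. Knuth moves are instances of the star
operations of [KL]. The idea of using them to reduce an element to a product of commuting
generators, or to one with two noncommuting descents, is due to Fan [F] and Shi [S]. Green applied it
to Temperley-Lieb quotients in [Gr1, Gr2], where the two reductions are called Properties F and S.
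The equal parameter analogues of our Theorem \ref{basis} are in [FG] for type $A$ and in [GrL]
for a larger quotient in type $B$. For unequal parameters, Shigechi [Sg] has described
combinatorially the parabolic Kazhdan-Lusztig bases for $S_n\subset W_n$.
The point of the present paper is that, for $b<a$, the generator $s_0$ can be treated in the
reduction just like the other generators, and that the same reduction also computes the domino shape.

\medskip
The article is organized as follows. Section 2 contains the reduction of signed permutations. In
Section 3 we use it to compute the image of the Kazhdan-Lusztig basis, and in Section 4 we deduce the
main Theorem.

\section{Notation and domino shapes}
We realize $W_n$ as the group of permutations $w$ of
$I_n:=\{\overline n<\dots<\overline 1<1<\dots<n\}$ that commute with $i\mapsto\overline i:=-i$. The
Coxeter generators are $s_0:=(\overline 1,1)$ and $s_i:=(i,i+1)(\overline i,\overline{i+1})$
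for $1\le i<n$, and $<$ also denotes the Bruhat order. By section 8.1 of [BB] we have
\[
ws_0<w\iff w(\overline 1)>w(1),\qquad ws_i<w\iff w(i)>w(i+1)\quad(i\ge1).
\]
Let $\iota(w)$ be $w$ viewed as an element of $S_{2n}$, written as the word
\[
\iota(w)=w(\overline n)\cdots w(\overline 1)\,w(1)\cdots w(n).
\]

An ordered pair $(s,t)$ of noncommuting generators is called \emph{admissible} if $t\neq s_0$.
Following [RH2], we let $W_b$ be the set of $w\in W_n$ such that no reduced expression of $w$ has
three consecutive factors $tst$ with $(s,t)$ admissible. The descent rules give
\begin{equation}\label{ends}
\begin{array}{lcl}
w\text{ ends in }s_is_{i+1}s_i&\iff& w(i)>w(i+1)>w(i+2)\qquad(i\ge1),\\
w\text{ ends in }s_1s_0s_1&\iff& w(\overline 2)>w(1)>w(2),
\end{array}
\end{equation}
where ``ends in'' refers to some reduced expression of $w$.

\medskip
Domino insertion is a bijection from $W_n$ to the set of pairs of standard domino tableaux with $n$
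dominoes and a common shape. This shape $\Sh(w)$ equals the Robinson-Schensted shape of
$\iota(w)$; see [BV], Theorem 4.2.3 of [vL], or sections 3.2 and 3.3 of [BGIL]. We therefore have the
following classical properties at our disposal, see [Sa]. First, $\Sh(w)=\Sh(w^{-1})$. Second, the first
line (column) of $\Sh(w)$ has the length of a longest increasing (decreasing) subsequence of
$\iota(w)$. Third, the Robinson-Schensted shape of a word is not changed by the Knuth moves, which
act on three consecutive letters according to the patterns $312\leftrightarrow132$ and
$231\leftrightarrow213$.

\medskip
Let $\nu=(\nu_1,\nu_2)$ be a partition of $2n$ with at most two lines. One of the numbers $\nu_1+1$
and $\nu_2$ is odd and the other is even, say $\{\nu_1+1,\nu_2\}=\{2k_1+1,2k_2\}$. The two-quotient
of $\nu$ is the one-line bipartition ${\mathcal Q}(\nu)=((k_1),(k_2))$, where $k_1+k_2=n$. Thus
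\begin{equation}\label{quotient}
{\mathcal Q}(2n-2p,2p)=((n-p),(p)),\qquad {\mathcal Q}(2n-2p-1,2p+1)=((p),(n-p)).
\end{equation}
There are exactly two ways to add a domino to $\nu$ within the first two lines. One raises $k_1$ by
one and the other raises $k_2$ by one. So $\nu$ is the shape of $\binom{n}{k_1}$ standard domino
tableaux.

\medskip
All our inductions are based on the following Lemma.

\begin{lemma}\label{reduction}
Let $w\in W_n$. After replacing $w$ by $w^{-1}$ if necessary, one of the following holds.

a) $w$ is a product of distinct commuting generators. Moreover $\Sh(w)=(2n-d,d)$, where $d$ is the
number of transpositions in $\iota(w)$.

b) $w$ ends in $tst$ for an admissible pair $(s,t)$.

c) $w=xs$ and $\Sh(x)=\Sh(w)$, where $(s,t)$ is an admissible pair and
\begin{equation}\label{star}
xt<x<xs,\qquad\text{and}\qquad s=s_0\ \text{ or }\ xts>xt.
\end{equation}
\end{lemma}

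\begin{proof}
Suppose that $\iota(w)$ has three consecutive letters of which the first is larger than the third.
Their pattern is $321$, $312$ or $231$. Since $w(\overline i)=-w(i)$, we may assume that their
positions are $i,i+1,i+2$ with $i\ge1$, or else $\overline 1,1,2$.

Consider the positions $i,i+1,i+2$. The pattern $321$ gives b) by \eqref{ends}. For $312$ put
$(s,t):=(s_i,s_{i+1})$, and for $231$ put $(s,t):=(s_{i+1},s_i)$. Then $x:=ws$ has the pattern $132$,
respectively $213$, and $xt$ has the pattern $123$. Hence \eqref{star} holds. The word $\iota(x)$
arises from $\iota(w)$ by a Knuth move in the right half and its mirror image, again a Knuth move,
in the left half. This gives c).

Consider the positions $\overline 1,1,2$. Here $w(\overline 1)>w(2)$, or equivalently
$w(\overline 2)>w(1)$. If $w(1)>w(2)$, we get b) from \eqref{ends}. Otherwise the pattern is $312$,
and passing to $x:=ws_0$ is the Knuth move that turns it into $132$. This gives c) with
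$(s,t):=(s_0,s_1)$.

It remains to treat the case where neither $\pi:=\iota(w)$ nor $\pi^{-1}$ has three such letters.
Renumbering $I_n$ as $1,\dots,2n$, we have $\pi(j)<\pi(j+2)$ and $\pi^{-1}(j)<\pi^{-1}(j+2)$ for all $j$.
The first condition forces $\pi^{-1}(1)\le2$ and the second forces $\pi(1)\le2$. So $\pi$ either
fixes $1$ or interchanges $1$ and $2$. Deleting these letters and repeating, we find that $\pi$ is a
product of, say, $d$ disjoint adjacent transpositions. By symmetry they group together into
commuting generators of $W_n$. A longest increasing subsequence of $\pi$ has length $2n-d$ and there is no
decreasing subsequence of length three. This gives a).
\end{proof}

As a first application we recover Theorem 2.10 of [RH2].

\begin{theorem}\label{twolines}
An element $w\in W_n$ lies in $W_b$ if and only if $\Sh(w)$ has at most two lines. Consequently
$|W_b|=\sum_k\binom nk^2=\binom{2n}{n}$.
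\end{theorem}

\begin{proof}
Let $w\in W_b$. The set $W_b$ is closed under inversion and under deleting the last factor of a reduced
expression. Case b) of Lemma \ref{reduction} cannot occur, so cases a) and c) show by induction on
the length that $\Sh(w)$ has at most two lines.

Let $w\notin W_b$. Some reduced expression of $w$ has an initial segment $y$ that ends in $tst$ with
$(s,t)$ admissible. By \eqref{ends}, $\iota(y)$ has a decreasing subsequence of length three. The
remaining factors only interchange neighboring letters that stand in increasing order. So the
subsequence survives in $\iota(w)$, and $\Sh(w)$ has at least three lines.

The formula for $|W_b|$ now follows from the above count of domino tableaux.
\end{proof}

For $w\in W_b$ with ${\mathcal Q}(\Sh(w))=((k_1),(k_2))$ we put $\lambda(w):=k_1-k_2$. It is an element
of $\Lambda_n:=\{-n,-n+2,\dots,n\}$.

\section{The Kazhdan-Lusztig basis in the blob algebra}
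Let $\Gamma$ be a totally ordered Abelian group, and fix $a,b\in\Gamma$ with
\[
0<b<a.
\]
The group ring $\A:=\Z[\Gamma]$ is a domain with basis $e^\gamma$, $\gamma\in\Gamma$. Let $\A_{>0}$ and
$\A_{\ge0}$ be the $\Z$-spans of the $e^\gamma$ with $\gamma>0$ and $\gamma\ge0$. Put $\q:=e^a$ and
$\Q:=e^b$. For a generator $s$ let $\q_s:=\Q$ if $s=s_0$ and $\q_s:=\q$ otherwise, and let
$\delta_s:=-(\q_s+\q_s^{-1})$.

\medskip
The Hecke algebra $\HH_n$ has the $\A$-basis $T_w$, $w\in W_n$, with $T_wT_s=T_{ws}$ for $ws>w$ and
$(T_s-\q_s)(T_s+\q_s^{-1})=0$. Its bar involution is given by $e^\gamma\mapsto e^{-\gamma}$ and
$T_w\mapsto T_{w^{-1}}^{-1}$. Set $\LL:=\bigoplus_y\A_{>0}T_y$. The Kazhdan-Lusztig element
\[
C_w=\sum_y p_{y,w}T_y
\]
is the unique bar-invariant element of $T_w+\LL$. We have $p_{w,w}=1$, and $p_{y,w}=0$ unless $y\le w$,
so that also $\LL=\bigoplus_y\A_{>0}C_y$. In particular $C_s=T_s-\q_s$, and
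\begin{equation}\label{TC}
T_yC_s=\begin{cases}T_{ys}-\q_sT_y&\text{if }ys>y,\\ T_{ys}-\q_s^{-1}T_y&\text{if }ys<y.\end{cases}
\end{equation}
We need the standard multiplication formula
\begin{equation}\label{CC}
C_wC_s=\delta_sC_w\ \text{ if }ws<w,\qquad C_wC_s\in C_{ws}+\sum_{y:\,ys<y}\A\,C_y\ \text{ if }ws>w.
\end{equation}
See [Lu1], or Theorem 6.6 of [Lu2], whose conventions differ from ours by the involution
$e^\gamma\mapsto e^{-\gamma}$, $T_s\mapsto-T_s$. Comparing the coefficients of $T_z$ in the first
half of \eqref{CC} gives
\begin{equation}\label{pp}
p_{z,w}=-\q_s\,p_{zs,w}\qquad\text{if }ws<w\text{ and }zs>z.
\end{equation}

\medskip
We next recall the blob algebra from [MS], [CGM] and [GL]. A \emph{blob diagram} is a Temperley-Lieb
diagram with $n$ upper and $n$ lower points, in which each line exposed to the left wall may carry one
blob. Let $B_n$ be the free $\A$-module on the blob diagrams. It has rank $\binom{2n}{n}$. The product $XY$
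is formed by placing $X$ on top of $Y$ and applying three rules. Two blobs on the same line merge into one
with the factor $\delta_{s_0}$, a loop without a blob is removed with the factor $\delta:=-(\q+\q^{-1})$,
and a loop with a blob is removed with the factor $\kappa:=\Q\q^{-1}+\q\Q^{-1}$.

The algebra $B_n$ is generated by the diagrams $U_s$. Here $U_{s_0}$ is the identity diagram with a blob on
the first line, and $U_{s_i}$ for $i\ge1$ is the usual diagram with an upper and a lower arc joining
$i$ and $i+1$. For an admissible pair $(s,t)$ we have
\begin{equation}\label{UUU}
U_tU_sU_t=\kappa_sU_t,\qquad\text{where }\kappa_{s_0}:=\kappa\text{ and }\kappa_s:=1\text{ for }s\ne s_0.
\end{equation}
The blob algebra is a quotient of $\HH_n$ through the surjective homomorphism
\[
\theta:\HH_n\to B_n,\qquad C_s\mapsto U_s.
\]
We write $c_w:=\theta(C_w)$.

\medskip
Of the propagating lines of a diagram, only the leftmost can carry a blob. A diagram with $k$
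propagating lines is said to have \emph{type} $-k$ if there is such a blob, and type $k$ otherwise.
The antiautomorphism $T_w\mapsto T_{w^{-1}}$ sends $C_w$ to $C_{w^{-1}}$. Under $\theta$ it corresponds to
turning diagrams upside down, which preserves the type.

\medskip
The next Lemma is the algebraic counterpart of Lemma \ref{reduction}.

\begin{lemma}\label{ranktwo}
Let $(s,t)$ be an admissible pair.

a) If $ws<w$ and $wt<w$, then $c_w=0$.

b) If $x$ satisfies \eqref{star}, then $c_xU_s=c_{xs}$.

c) If $w$ ends in $tst$, then $c_w=0$.
\end{lemma}

\begin{proof}
a) By \eqref{CC} and \eqref{UUU} we have $\delta^2\delta_sc_w=c_wU_tU_sU_t=\kappa_s\delta c_w$. Now
$\delta\delta_s\neq\kappa_s$, and $B_n$ is free over the domain $\A$. So $c_w=0$.

\medskip
b) Write $h:=C_xC_s-C_{xs}=\sum_y\mu_yC_y$. The $\mu_y$ are bar-invariant, and by \eqref{CC} they vanish
unless $ys<y$. In view of a), it suffices to show that they also vanish unless $yt<y$.

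By \eqref{TC}, $\q_sT_yC_s$ has all its coefficients in $\A_{\ge0}$ for every $y$, and
$\q_sT_xC_s\in\LL$ because $xs>x$. Hence $\q_sh\in\LL$, that is, $\mu_y\in\q_s^{-1}\A_{>0}$ for all $y$.

Suppose that $z$ has maximal length among the elements with $\mu_z\ne0$ and $zt>z$. Then $zs<z$. We compute
the coefficient of $T_z$ in $h$ in two ways, using \eqref{TC} on the right:
\begin{equation}\label{coefficient}
\mu_z+\sum_{y>z}\mu_yp_{z,y}=(p_{zs,x}-p_{z,xs})-\q_s^{-1}p_{z,x}.
\end{equation}
If $y>z$ and $\mu_y\ne0$, then $yt<y$ by maximality, so $p_{z,y}\in\q\A_{\ge0}$ by \eqref{pp}. Since
$\q\q_s^{-1}\in\A_{\ge0}$, the sum on the left lies in $\A_{>0}$. The bracket on the right lies in $\A_{>0}$,
because $zs=x$ if and only if $z=xs$. By \eqref{pp} once more,
\[
-\q_s^{-1}p_{z,x}=\q\q_s^{-1}p_{zt,x}.
\]
If $s=s_0$, this lies in $\A_{>0}$ because $a>b$. If $s\neq s_0$, then $xts>xt$ while $zs<z$. Hence $zt\ne x$,
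and the term again lies in $\A_{>0}$. So \eqref{coefficient} gives $\mu_z\in\A_{>0}$, which is impossible
for a nonzero bar-invariant element.

\medskip
c) We have $wt<w$, so by a) we may assume $ws>w$. Then $tst\neq sts$, so $s=s_0$ and $ws$ ends in
$tsts=stst$. Now b) and a) give $c_wU_s=c_{ws}=0$. Therefore
$\kappa\delta c_w=c_wU_tU_sU_t=\delta c_wU_sU_t=0$, and $c_w=0$.
\end{proof}

We can now determine the image of the whole basis.

\begin{theorem}\label{basis}
If $w\notin W_b$, then $c_w=0$. If $w\in W_b$, then $c_w$ is a blob diagram of type $\lambda(w)$, and
$w\mapsto c_w$ is a bijection from $W_b$ onto the set of blob diagrams. In particular, $\ker\theta$ is
spanned by the $C_w$ with $w\notin W_b$.
\end{theorem}

\begin{proof}
We prove the description of $c_w$ by induction on the length of $w$. It holds for $w$ if and only if it
holds for $w^{-1}$, so we may go through the cases of Lemma \ref{reduction}.

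\medskip
In case a), $w\in W_b$, and $C_w$ is the product of the $C_s$ over the factors $s$ of $w$, since this product
is bar-invariant and lies in $T_w+\LL$. So $c_w$ is the product of the corresponding $U_s$. Let $p$ be the
number of factors other than $s_0$. If $s_0$ is not a factor, then $c_w$ is a diagram of type $n-2p$, and $d=2p$.
If $s_0$ is a factor, then $s_1$ is not, so $c_w$ is a diagram of type $-(n-2p)$, and $d=2p+1$. Either way
the type is $\lambda(w)$, by \eqref{quotient}.

\medskip
In case b), $w\notin W_b$, and $c_w=0$ by Lemma \ref{ranktwo} c).

\medskip
In case c), we have $\Sh(w)=\Sh(x)$, and $c_w=c_xU_s$ by Lemma \ref{ranktwo} b). If $w\notin W_b$, then
$x\notin W_b$ by Theorem \ref{twolines}, and $c_w=c_x=0$. Otherwise $c_x$ is a diagram of type
$\lambda(x)=\lambda(w)$. Let $t=s_j$. Since $c_xU_t=\delta c_x$, the diagram $c_x$ has a lower arc without a blob
joining $j$ and $j+1$. If $s=s_0$, then $j=1$ and right multiplication by $U_s$ puts a blob on this arc.
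If $s\ne s_0$, it moves the arc one step sideways, past the end of the neighboring line. No loop is
formed and no blobs merge, so $c_w$ is a diagram of the same type as $c_x$. This completes the induction.

\medskip
Since $\theta$ is surjective, every diagram is of the form $c_w$ with $w\in W_b$. There are
$\binom{2n}{n}$ diagrams, and by Theorem \ref{twolines} this is also the cardinality of $W_b$. The Theorem follows.
\end{proof}

\begin{remark}
The inequality $b<a$ was used only in Lemma \ref{ranktwo} b), and it cannot be dropped. For $b>a$ one has
$C_{s_1s_0s_1}=C_{s_1}C_{s_0}C_{s_1}$, whose image $\kappa U_{s_1}$ is not zero.
\end{remark}

\section{Representation theory}
We first recall the standard modules, see [MS], [MW] and [CGM]. Cutting the propagating lines divides a
diagram of type $\lambda$ into an upper half $u$ and a lower half $v$. We leave out the blob on a propagating line,
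since it is recorded by the sign of $\lambda$. After reflecting the lower half, $u$ and $v$ range independently
over the same set $M(\lambda)$ of half diagrams, and we denote the diagram by $D^\lambda_{u,v}$.
Order $\Lambda_n$ by
\[
n\succ-n\succ n-2\succ-(n-2)\succ\cdots.
\]
Placing a diagram $X$ on top of $D^\lambda_{u,v}$ may join some propagating lines, or put a blob on a
propagating line that had none. The product is then a multiple of a diagram of type $\prec\lambda$. In all other cases
\begin{equation}\label{action}
XD^\lambda_{u,v}=\rho\,D^\lambda_{u',v}
\end{equation}
with $\rho\in\A$ and $u'\in M(\lambda)$. Neither the case distinction nor $\rho$ and $u'$ depend on $v$.
The \emph{standard module} $\Delta_n(\lambda)$ is the free $\A$-module on $M(\lambda)$ with $Xu:=\rho u'$ in the
situation of \eqref{action}, and $Xu:=0$ otherwise. As in [RH2], the signs are such that $U_{s_0}$ acts by zero on
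$\Delta_n(n)$. Gluing $u$ to its mirror image closes each of its arcs into a loop, so
\begin{equation}\label{transitive}
D^\lambda_{u',u}D^\lambda_{u,v}=\gamma\,D^\lambda_{u',v}\qquad\text{for all }u,u',v\in M(\lambda),
\end{equation}
where $\gamma$ is a monomial in $\delta$, $\delta_{s_0}$ and $\kappa$. In particular $\gamma\neq0$.

\medskip
On the Hecke algebra side, let $\le_L$ be the preorder on $W_n$ generated by the rule that $y\le_Lw$ whenever $C_y$
occurs in $hC_w$ for some $h\in\HH_n$. Its equivalence classes are the left cells. The \emph{cell module}
${\mathcal V}_w$ has as basis the $C_y$ with $y$ in the left cell of $w$. The action is left multiplication,
followed by discarding the terms outside this cell.

\medskip
Our main Theorem reads as follows.

\begin{theorem}\label{main}
Assume that $0<b<a$. Let $w\in W_b$ and let ${\mathcal Q}(\Sh(w))=((k_1),(k_2))$. Then the action of $\HH_n$ on
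${\mathcal V}_w$ factors through $\theta$, and there is an isomorphism of $B_n$-modules
\[
{\mathcal V}_w\simeq\Delta_n(k_1-k_2)
\]
that takes the Kazhdan-Lusztig basis to the basis of half diagrams.
\end{theorem}

\begin{proof}
Put $\lambda:=k_1-k_2$. By Theorem \ref{basis} we have $c_w=D^\lambda_{u,v}$ for some $u,v\in M(\lambda)$. Define
\[
{\mathfrak C}:=\{y\mid c_y=D^\lambda_{u',v}\text{ for some }u'\},\qquad
{\mathfrak N}:=\{y\mid c_y\text{ is zero or has type}\prec\lambda\}.
\]
By Theorem \ref{basis}, the spans of $\{C_y\mid y\in{\mathfrak N}\}$ and of
$\{C_y\mid y\in{\mathfrak N}\cup{\mathfrak C}\}$ are the inverse images under $\theta$ of the spans of the
corresponding diagrams. By the discussion around \eqref{action} they are therefore left ideals, and their quotient is
isomorphic to $\Delta_n(\lambda)$, through the map that sends $C_y$ to the upper half of $c_y$.

It only remains to see that ${\mathfrak C}$ is the left cell of $w$. The two left ideals show that
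$y\le_Lw$ implies $y\in{\mathfrak N}\cup{\mathfrak C}$, and that $w\le_Ly$ implies $y\notin{\mathfrak N}$. So the left cell
is contained in ${\mathfrak C}$. Conversely, let $y,y'\in{\mathfrak C}$. By \eqref{transitive} there is an $h\in\HH_n$ with
$hC_y\in\gamma C_{y'}+\ker\theta$ and $\gamma\ne0$. Since $\ker\theta$ is spanned by basis elements indexed outside
$W_b$, we get $y'\le_Ly$. Hence all elements of ${\mathfrak C}$ lie in one left cell.
\end{proof}

The isomorphism is defined over $\A$, so it persists under any ring homomorphism $f:\A\to\C$. Let
$q\in\C^\times\setminus\{\pm1\}$ and $m\in\Z$, and put $[k]:=(q^k-q^{-k})/(q-q^{-1})$. The complex blob algebra
$b_n(q,m)$ is the above diagram algebra with $(\delta,\delta_{s_0},\kappa)$ replaced by $(-[2],-[m],[m-1])$. Its
standard modules, again written $\Delta_n(\lambda)$, are defined by the same rules. When $b_n(q,m)$ is
quasi-hereditary, they are its standard modules in that sense as well, see [MW] and [CGM].

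Suppose that $f(\q)=q$ and $f(\Q)=Q:=iq^m$. With $\varepsilon:=i(q-q^{-1})\ne0$ we have
\[
f(\delta)=-[2],\qquad f(\delta_{s_0})=-\varepsilon[m],\qquad f(\kappa)=\varepsilon[m-1].
\]
So rescaling the blob by $\varepsilon$ identifies $B_n\otimes_\A\C$ with $b_n(q,m)$, and
$\Delta_n(\lambda)\otimes_\A\C$ with the standard module of $b_n(q,m)$ that has the same label. We thus obtain
Theorem 4.3 of [RH2].

\begin{Cor}
Let $\Gamma=\Z$, $a=2$ and $b=1$. Let $q$ be a primitive $l$'th root of unity, where $l>2$, such that $q=-q^{2m}$,
and let $Q:=iq^m$. For $w\in W_b$ with ${\mathcal Q}(\Sh(w))=((k_1),(k_2))$, the cell module ${\mathcal V}_w$
specialized at $(q,Q)$ is isomorphic to the standard $b_n(q,m)$-module $\Delta_n(k_1-k_2)$.
\end{Cor}

\begin{proof}
We have $Q^2=q$, so the homomorphism $f$ given by $e^1\mapsto Q$ satisfies $f(\Q)=Q$ and $f(\q)=q$. Now specialize
Theorem \ref{main}.
\end{proof}

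\begin{remark}
The conditions on $q$ served only to produce $f$. If instead $\Gamma=\Z a\oplus\Z b$, with any total order such that
$0<b<a$, then $f$ exists for all $q\in\C^\times\setminus\{\pm1\}$ and $m\in\Z$. Hence the standard modules of every
$b_n(q,m)$ are specializations of Kazhdan-Lusztig cell modules.
\end{remark}

\end{document}
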